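\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\prf}{\noindent{\it Proof: }}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Parametric bounds for ``critical'' noncommutative QFT models in a non-constant gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rivasseau and Tanas\u{a} bounded the Feynman amplitudes of a charged scalar field on Moyal space, in a constant magnetic field, by means of the spanning trees of the dual graph. We remove the hypothesis that the field is constant. In a background of bounded field strength their bound holds, up to a constant per line and uniformly under constant shifts of the potential, if and only if the covariant coordinates have a finite density of states. For square integrable external fields we find the ultraviolet asymptotics of every graph. The bound then holds with the optimal constant $1+o(1)$ and with a gain for each additional broken face.
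\end{abstract}

\section{Introduction}

Charged matter on a noncommutative space is a basic ingredient both of noncommutative gauge theory and of effective descriptions of the quantum Hall effect. The perturbative study of such models starts from bounds on their ribbon graphs, and these bounds must detect the genus and the number of broken faces.

Two families of renormalizable models on Moyal space have been studied in this way:
\begin{itemize}
\item models with a harmonic potential, whose parametric representation was found in \cite{GR} and evaluated completely in \cite{KRV};
\item ``critical'', or covariant, models, such as the LSZ model \cite{LSZ} and the orientable Gross-Neveu model \cite{V}, whose propagator is built from covariant derivatives in a constant magnetic field.
\end{itemize}
For the second family, the main theorem of Rivasseau and Tanas\u{a} \cite[Theorem 3.1]{RT} bounds the first hyperbolic polynomial from below, hence the amplitudes from above, for every value $\Omega\in[0,1)$ of the field.

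These methods need a Gaussian propagator, which a general gauge field does not have. The power counting theorem of Grosse and Wulkenhaar \cite{GW} allows non-local matrix propagators, but it assumes scaling estimates for them and a conservation rule for the matrix indices. For general left and right gauge fields, heat trace expansions give one-loop information \cite{Va}. The string modes of Steinacker and Tekel \cite{ST} give a semiclassical method for loop computations, in which matrix indices become classical points. We know of no bound valid at all orders in a non-constant field.

In this paper we prove such a bound, in any even dimension and for any polynomial interaction. Theorem \ref{main} extends the inequality of \cite{RT} to backgrounds of bounded field strength, under a gauge invariant condition which is necessary and sufficient. It contains the constant field inequality as a special case. It also covers every potential with Lipschitz constant below $1/\theta$, which is the counterpart of the condition $\Omega<1$. Theorem \ref{sharp} gives the leading ultraviolet behaviour of each graph, with no restriction on the ratios of the Schwinger parameters, and hence the optimal constant.

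Three ideas come from earlier work. Face indices are summed along a tree of the dual graph, as in \cite{RVW}. Coordinates are made to commute by enlarging the Hilbert space and adding bounded operators, as was done for the Heisenberg relations in \cite{HR,GS}. Finally, Theorem \ref{sharp} is a rigorous form of the picture of \cite{ST} in our setting.

Section 2 introduces the model and recalls the constant field bound. Section 3 proves the tree bound, and Section 4 treats the broken faces and the constant. Section 5 gives examples, including two which show the limits of the statements. Two lemmas are proved in the appendices.

\section{The Model and its Parametric Representation}

\subsection{The Noncommutative Model in a Background Field}

Let $D$ be even and $[x^\mu,x^\nu]=i\Theta^{\mu\nu}$, where $\Theta/\theta$ is the standard symplectic matrix and $\theta>0$. Weyl quantization turns functions on Moyal space into operators on $H=L^2(\RR^{D/2})$. The integral becomes $(2\pi\theta)^{D/2}\Tr$, and square integrable functions become Hilbert-Schmidt operators, with norm $\|\cdot\|_2$. The delta function at a point becomes a multiple of the unitary \emph{reflection} about that point. With $\tilde x=\Theta^{-1}x$ one has $\partial_\mu\phi=-i[\tilde x_\mu,\phi]$.

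A complex field $\phi$ couples to a potential $A^+$ on the left and to a potential $A^-$ on the right. Its covariant derivative is $-iT_\mu\phi$, where
\begin{equation}
T_\mu\phi=X^+_\mu\phi-\phi X^-_\mu,\qquad X^\pm=\tilde x+A^\pm .
\end{equation}
We therefore call \emph{background} a pair $X^\pm$ of $D$-tuples of self-adjoint operators, each tuple having a dense common domain. The operator $T_\mu$ is the generator of $\phi\mapsto e^{irX^+_\mu}\phi\, e^{-irX^-_\mu}$. The square of a tuple always means the form sum of the squares of its components. The propagator at Schwinger time $t$ is
\begin{equation}
P_t=e^{-tT^2},
\end{equation}
and the vertices are $\Tr(\phi^*\phi)^j$. The model of \cite{RT} has $D=4$, $j=2$ and $A^\pm=\pm\Omega\tilde x$.

Up to a constant, the field strength of a tuple $X$ is $-i[X_\mu,X_\nu]$. To avoid questions of domain we say that $X$ has \emph{bounded field strength} if, for some $c$,
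\begin{equation}\label{plaq}
\|[e^{irX_\mu},e^{ir'X_\nu}]\|\le c\,|rr'|\qquad\text{for all }r,r',\mu,\nu .
\end{equation}
We shall use only a weaker property. Call $X$ \emph{tame} if there are a Hilbert space $\tilde H\supset H$, a strongly commuting self-adjoint tuple $Z$ on $\tilde H$, and bounded self-adjoint operators $C_\mu$, such that $H$ reduces each
\begin{equation}
\tilde X_\mu=Z_\mu+C_\mu
\end{equation}
and $X_\mu$ is the restriction of $\tilde X_\mu$ to $H$. All Hilbert spaces are separable. A bounded self-adjoint perturbation of a tame tuple is tame, with the same $Z$. In Appendix \ref{appA} we prove:

\begin{lemma}\label{tame}
A tuple of bounded field strength is tame.
\end{lemma}

The density of states of $X^\pm$ at a point $y\in\RR^D$, smeared over a distance $s^{-1/2}$, is
\begin{equation}
\nu^\pm_s(y)=(s/\pi)^{D/2}\,\Tr e^{-s(X^\pm-y)^2}.
\end{equation}
Put $\bar\nu^\pm_s=\sup_y\nu^\pm_s(y)$ and $\rho_\pm=\limsup_{s\to0}\bar\nu^\pm_s$. The background has \emph{finite density} if $\bar\nu_s^\pm<\infty$ for each $s>0$. No uniformity in $s$ is assumed. When $\rho_\pm<\infty$ we fix numbers $\lambda_\pm>0$ such that
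\begin{equation}\label{lambda}
\rho_\pm\le(\pi\lambda_\pm)^{-D/2}.
\end{equation}
All these notions are invariant under gauge transformations, which conjugate $X^+$ and $X^-$ by unitaries.

\subsection{Feynman Graphs and their Amplitudes}\label{graphs}

We write $a\otimes b$ for the map $\phi\mapsto a\phi b$ on Hilbert-Schmidt operators; $a$ and $b$ may act between different spaces. Let $\mathcal C$ be the set of averages $\int a\otimes b\,dm$, where $m$ is a probability measure on pairs of contractions. In the weak operator topology these pairs form a compact metrizable space, on which $a\otimes b$ is continuous. So $\mathcal C$ is weakly compact. It is also convex, balanced and stable under products. We denote by $\|\cdot\|_\wedge$ the norm with unit ball $\mathcal C$. It is submultiplicative and dominates the operator norm.

Let $\hat\gamma_t(k)=(4\pi t)^{-D/2}e^{-k^2/4t}$ and $\gamma_t(y)=e^{-ty^2}=\int\hat\gamma_t(k)e^{iky}dk$. Take independent centred Gaussian variables $k_{j\mu}$ of variance $2t/n$, and put
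\begin{equation}
U_n(X)=\prod_{j=1}^n\prod_{\mu=1}^De^{ik_{j\mu}X_\mu},\qquad k=\sum_{j=1}^nk_j .
\end{equation}
The vector $k$ has density $\hat\gamma_t$. For non-negative self-adjoint operators $h_1,\dots,h_D$ with densely defined form sum $h$, the products $(e^{-th_1/n}\cdots e^{-th_D/n})^n$ converge strongly to $e^{-th}$ \cite{KM}. Therefore
\begin{equation}\label{trotter}
P_t=\lim_n\mathbb E\,[U_n(X^+)\otimes U_n(X^-)^*],\qquad\text{so that}\quad\|P_t\|_\wedge\le1 .
\end{equation}

Let $G$ be a connected ribbon graph of the model, with $L$ lines, $N>0$ external legs, genus $g$ and $F$ faces, of which $B$ are broken by legs. Each line has a $+$ side, which carries the row index of $\phi$, and a $-$ side. Along a face the sign changes exactly at the legs. Thus each face has an even number of legs, and an unbroken face $f$ has a sign $\e(f)$.

Write $P_{t_\ell}=\int a\otimes b\,dm_\ell$. Place $a$ on the $+$ side of the line $\ell$, $b$ on its $-$ side, and bounded operators $\phi_1,\dots,\phi_N$ on the legs. Each face $f$ then reads a product $W_f$. Choose a root corner, lying in a face $f_0$, and read $W_{f_0}$ from that corner. Wick's rule gives the amputated amplitude and its rooted version:
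\begin{equation}\label{amp}
\cA_G(t)=\int\prod_\ell dm_\ell\prod_f\Tr W_f,\qquad
\Gamma_G(t)=\int\prod_\ell dm_\ell\;W_{f_0}\prod_{f\ne f_0}\Tr W_f .
\end{equation}
These are defined with the usual matrix cutoff: a projection $\Pi$ of finite rank is put on both sides of every factor, and then $\Pi\uparrow1$. At finite cutoff they are polynomials in the matrix elements of the $P_{t_\ell}$, so they do not depend on the choice of the $m_\ell$. The existence of the limit is part of Proposition \ref{forest}.

Let $R$ be a non-empty set of faces. An \emph{$R$-forest} $\cT$ is a spanning forest of the dual graph with exactly one element of $R$ in each component. Each face $f\notin R$ has a unique line $\ell_f\in\cT$ leading towards $R$. Let $\e(\ell_f)$ be the sign of the side of $\ell_f$ which borders $f$. We define
\begin{equation}
\cU_R(t)=\sum_{R\text{-forests }\cT}\ \prod_{\ell\in\cT}\lambda_{\e(\ell)}\,t_\ell .
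\end{equation}
We write $\cU_0$ when $R=\{f_0\}$, and $\cU_{\rm br}$ when $R$ is the set of broken faces. Their degrees are $F-1$ and $F-B$. We also put $\hat t_\ell=\min(t_\ell,1)$ and $\tau=\max_\ell t_\ell$.

\subsection{The Bound in a Constant Field}

For $A^\pm=\pm\Omega\tilde x$ with $0\le\Omega<1$, the spectrum of the harmonic oscillator gives
\begin{equation}\label{osc}
\Tr e^{-s(X^\pm-y)^2}=\big(2\sinh(\lambda_\pm s/2)\big)^{-D/2},\qquad\lambda_\pm=\frac2\theta(1\pm\Omega)^2 ,
\end{equation}
so that \eqref{lambda} is an equality. Put $\beta=4\Omega/\theta$ and $t'=\tanh(\beta t)/\beta$, with $t'=t$ if $\Omega=0$.

Let the legs be reflections about points $x_e$. The Weyl symbol of $\Gamma_G$ at $x_0$ is the amplitude in which the root vertex is evaluated at $x_0$ instead of being integrated. Up to normalization it is the integrand of the rooted amplitude of \cite{RT}, with a root hypermomentum linear in $x_0$. At zero external arguments that integrand is $\prod_\ell(1-z_\ell^2)^{D/2}HU_{G,\bar V}(z)^{-D/2}$, where $z_\ell=\tanh(\beta t_\ell/2)$. Theorem 3.1 of \cite{RT} reads
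\begin{equation}\label{RT0}
HU_{G,\bar V}\ge\Big(\frac2\Omega\Big)^{2(g+F-1)}\prod_\ell\frac{1+z_\ell^2}2\ \sum_{\cT}\prod_{\ell\in\cT}(1\pm\Omega)^2\frac{2z_\ell}{1+z_\ell^2}.
\end{equation}
The sum runs over the admissible sets treated in its proof, namely those with $F-1$ lines, which are the spanning trees of the dual graph. Now $2z/(1+z^2)=\beta t'$ and $(1+z^2)/(1-z^2)=\cosh\beta t$. So \eqref{RT0} says that the amplitude is bounded, up to normalization, by
\begin{equation}\label{RT}
\mathcal B_G(t)=\cU_0(t')^{-D/2}\prod_\ell(\cosh\beta t_\ell)^{-D/2}.
\end{equation}
The signs and the normalization are identified in Section \ref{const}.

In a non-constant field there is no polynomial $HU$, and it is the bound on the amplitude that we extend. We estimate the operator norm of $\Gamma_G$, which, unlike the supremum of the symbol, is gauge invariant. The estimates are thus pointwise in the external positions, while the root variable is averaged against the Wigner function of an arbitrary state.

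\section{The Tree Bound}

\subsection{Reduction to a single line}

For a vector $\psi$ let $J_\psi\xi=|\xi\rangle\langle\psi|$. For an operator $Y$ defined on a space of Hilbert-Schmidt operators, put
\[
\|Y\|_+=\sup_{\|\psi\|=1}\|YJ_\psi\|_2 .
\]
Since $(a\otimes b)J_\psi=J_{b^*\psi}\,a$, we have
\begin{equation}\label{ideal}
\|M'YM\|_+\le\|M'\|\,\|Y\|_+\,\|M\|_\wedge .
\end{equation}
If $\|Y\|_+<\infty$, the formula
\[
\langle\psi,\Phi_Y(W)\psi'\rangle=\Tr\big(J_{\psi'}^*Y^*YJ_\psi W\big)
\]
defines a positive normal map $\Phi_Y$ on bounded operators. By the Cauchy-Schwarz inequality,
\begin{equation}\label{phi}
\|\Phi_Y\|\le\|Y\|_+^2,\qquad\|\Phi_Y-\Phi_{Y'}\|\le(\|Y\|_++\|Y'\|_+)\,\|Y-Y'\|_+ .
\end{equation}
If $Y^*Y=\int a\otimes b\,dm$ and $W$ has finite rank, then
\begin{equation}\label{close}
\Phi_Y(W)=\int\Tr(aW)\,b\,dm .
\end{equation}
Thus $\Phi^+_t=\Phi_{P_{t/2}}$ closes a face on the $+$ side of a line. The number $\kappa_+(t)=\|P_{t/2}\|_+^2\in[0,\infty]$ is the norm of the tadpole with unitary legs and an inner face of sign $+$. The map $\phi\mapsto\phi^*$ exchanges the two sides, and defines $\Phi_t^-$ and $\kappa_-(t)$.

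\begin{proposition}\label{forest}
Let the background be arbitrary, and let $\cT$ be an $R$-forest such that $\kappa_\cT=\prod_{\ell\in\cT}\kappa_{\e(\ell)}(t_\ell)$ is finite. If $R=\{f_0\}$, then $\Gamma_G$ exists as a strong limit and
\[
\|\Gamma_G(t)\|\le\kappa_\cT\prod_i\|\phi_i\| .
\]
If $R$ is the set of broken faces and the $\phi_i$ are Hilbert-Schmidt, then $\cA_G$ exists and $|\cA_G(t)|\le\kappa_\cT\prod_i\|\phi_i\|_2$.
\end{proposition}

\prf By \eqref{trotter} we may take the $m_\ell$ to be probability measures on pairs of contractions. Freeze the pairs on the lines outside $\cT$. Let $f\notin R$ be a leaf of $\cT$. All the factors of $W_f$ are now fixed except the one carried by $\ell_f$. Let $W$ be their product, read from that side of $\ell_f$ and including the cutoffs. By \eqref{close}, integration over $m_{\ell_f}$ removes the face $f$ and puts the operator $\Phi^{\e(\ell_f)}_{t_{\ell_f}}(W)$ on the other side of $\ell_f$. Its norm is at most $\kappa_{\e(\ell_f)}(t_{\ell_f})\|W\|$.

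Repeat this until only the faces of $R$ are left. The first bound follows. A broken face has at least two legs, so H\"older's inequality for its trace gives the second.

A positive map satisfies Kadison's inequality $\Phi(W)^2\le\|\Phi\|\Phi(W^2)$ for self-adjoint $W$. If it is normal, it is therefore continuous on bounded sets for the strong-$*$ topology. Hence each operator produced above converges strong-$*$ as $\Pi\uparrow1$, and products with two Hilbert-Schmidt factors converge in trace norm. Dominated convergence in the frozen variables ends the proof. \qed

The amplitudes at finite cutoff are linear in each propagator, and the estimate uses only one norm per line. We obtain a \emph{replacement rule}. If the propagator of one line is changed, the change in the amplitude obeys the same bound, with the factor of that line replaced by $\|\Phi_\ell-\Phi'_\ell\|$ if $\ell\in\cT$, and by $\|P_\ell-P'_\ell\|_\wedge$ if $\ell\notin\cT$.

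\subsection{Closing a face}

From now on $X^\pm$ are tame. We write $\tilde P_t$ for the propagator of $\tilde X^\pm=Z^\pm+C^\pm$, and
\[
P^0_t=\int\hat\gamma_t(k)\,e^{ikZ^+}\otimes e^{-ikZ^-}dk
\]
for that of $Z^\pm$. Let $p_\pm$ be the projection of $\tilde H_\pm$ onto $H$. The operator $\tilde P_t$ commutes with $p_+\otimes1$ and $1\otimes p_-$, and restricts to $P_t$. In the next two lemmas $0<t\le1$, and the constants $c$ depend only on $D$ and on the norms of the $C_\mu$. The first lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{heat}
Let $\tilde X=Z+C$ and $\|\xi\|=1$. Then
\begin{equation}\label{wilson}
\limsup_n\mathbb E\|(U_n(\tilde X)-e^{ikZ})\xi\|^2\le c\sqrt t,
\end{equation}
and the same holds for the adjoints. Moreover $E(y)=e^{-t(\tilde X-y)^2}-\gamma_t(Z-y)$ satisfies
\begin{equation}\label{Ey}
\sup_y\|E(y)\|\le ct^{1/4},\qquad t^{D/2}\int\|E(y)\xi\|^2dy\le c\sqrt t .
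\end{equation}
\end{lemma}

\begin{lemma}\label{groth}
$\|\tilde P_t-P_t^0\|_\wedge\le ct^{1/4}$.
\end{lemma}

\prf By the Hahn-Banach theorem it suffices to bound $|\omega(\tilde P_t-P^0_t)|$ for weak operator continuous linear forms $\omega$ such that $|\omega(a\otimes b)|\le\|a\|\|b\|$. Haagerup's noncommutative Grothendieck inequality \cite{Ha} states that a bilinear form of norm at most one on two $C^*$-algebras is dominated by
\[
\big(\varphi_1(a^*a)+\varphi_2(aa^*)\big)^{1/2}\big(\varphi_3(b^*b)+\varphi_4(bb^*)\big)^{1/2}
\]
for some states $\varphi_i$. Apply it to $\omega(a\otimes b)$ on the compact operators. The $\varphi_i$ are then density matrices, and the inequality extends to bounded $a,b$ by strong-$*$ approximation.

In \eqref{trotter} for $\tilde P_t$, replace first $U_n(\tilde X^+)$ by $e^{ikZ^+}$, then $U_n(\tilde X^-)$ by $e^{ikZ^-}$. In each difference the unitary factor contributes $\sqrt2$. The other factor has mean at most $ct^{1/4}$ in the limit, by \eqref{wilson} and its adjoint version applied to the eigenvectors of the $\varphi_i$. \qed

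Write $p=p_+$, and abbreviate $a\otimes1$ to $a$. Put $Y_t=p\tilde P_t$ and $\tilde\Phi^+_t=\Phi_{Y_{t/2}}$. Note that $\kappa_+(t)\le\|Y_{t/2}\|_+^2$. The next proposition says that closing a face amounts to integrating a classical point against the density of states. The same statement holds with the signs exchanged.

\begin{proposition}\label{line}
Suppose that the density is finite. For $0<t\le s\le1$ put $\eta=s^{1/4}+(t/s)^{1/2}$. Then
\begin{equation}\label{weyl}
\|Y_t\|_+\le ct^{-D/4},\qquad\bar\nu^+_s\le c,
\end{equation}
and every bounded Lipschitz function $h$ on $\RR^D$ satisfies
\begin{equation}\label{step}
\big\|\tilde\Phi_t^+(h(Z^+))-(\gamma_t*(h\nu^+_s))(Z^-)\big\|\le ct^{-D/2}\big(\eta\|h\|_\infty+s^{-1/2}\Lip h\big).
\end{equation}
Here $c$ depends only on $D$, the norms of the $C^\pm_\mu$, and the function $s\mapsto\bar\nu^+_s$.
\end{proposition}

\prf We drop the superscript $+$.

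{\it Step 1: an approximate intertwiner.} Put
\[
e_y=(s/\pi)^{D/4}e^{-s(\tilde X-y)^2/2},
\]
and define $S:L^2(dy;\tilde H)\to\tilde H$ as the adjoint of $\xi\mapsto(e_y\xi)_y$. Define $S_0$ in the same way, with $Z$ in place of $\tilde X$. Then $\|pe_y\|_2^2=\nu_s(y)$ and $S_0S_0^*=1$, and \eqref{Ey} gives $\|S-S_0\|\le cs^{1/4}$. Let
\[
Q_t=\int\hat\gamma_t(k)\,e^{iky}\otimes e^{-ikZ^-}dk,\qquad\Delta_t=\tilde P_tS-SQ_t .
\]
The operator $Q_t$ multiplies $\phi(y)$ on the right by $\gamma_t(y-Z^-)$. The semigroup laws give
\begin{equation}\label{double}
Y_{2t}S=pSQ_{2t}+p\Delta_tQ_t+Y_t\Delta_t .
\end{equation}

{\it Step 2: three estimates.} We claim that, with constants independent of the density,
\begin{equation}\label{three}
\begin{gathered}
\|\Delta_t\|_\wedge\le c\eta,\qquad\|pSQ_{2t}\|_+\le c\,\bar\nu_s^{1/2}\,t^{-D/4},\\
\|p\Delta_tQ_t\|_+\le c\eta\,\bar\nu_{s/2}^{1/2}\,t^{-D/4}.
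\end{gathered}
\end{equation}
For the first, replace $S$ by $S_0$ and $\tilde P_t$ by $P_t^0$. By Lemma \ref{groth} this costs $cs^{1/4}$. What remains is
\[
\int\hat\gamma_t(k)\,(e^{ikZ}S_0-S_0e^{iky})\otimes e^{-ikZ^-}dk .
\]
The spectral theorem for $Z$ gives $\|e^{ikZ}S_0-S_0e^{iky}\|\le|k|/\sqrt{2s}$, so this term has $\wedge$-norm at most $c\sqrt{t/s}$.

The other two estimates concern operators of the form $M\phi=\int M(y)\phi(y)dy$, for which $\|MJ_\psi\|_2^2=\int\|M(y)J_\psi\|_2^2dy$. Let $\|\psi\|=1$. Then
\[
\|pSQ_{2t}J_\psi\|_2^2=\int\nu_s(y)\|\gamma_{2t}(y-Z^-)\psi\|^2dy\le\bar\nu_s\,(\pi/4t)^{D/2},
\]
which is the second estimate.

For $M=p\Delta_tQ_t$ put $d_y=e^{-s(\tilde X-y)^2/4}$ and $\psi_y=\gamma_t(y-Z^-)\psi$. Since $p$ commutes with $d_y$ and $\tilde P_t$,
\[
M(y)J_\psi=\Big[\big(\tilde P_t-1\otimes\gamma_t(y-Z^-)\big)d_y\Big]\,J_{\psi_y}\,(s/\pi)^{D/4}pd_y .
\]
By \eqref{Ey} and Lemma \ref{groth}, the bracket differs in norm by at most $cs^{1/4}$ from the function
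\[
\big(\gamma_t(z-z')-\gamma_t(y-z')\big)\gamma_{s/4}(z-y)
\]
of the commuting tuples $z=Z\otimes1$ and $z'=1\otimes Z^-$. This function is bounded by $c\sqrt{t/s}$, because $\Lip\gamma_t\le\sqrt t$. Furthermore $(s/\pi)^{D/2}\|pd_y\|_2^2=2^{D/2}\nu_{s/2}(y)$ and $\int\|\psi_y\|^2dy=(\pi/2t)^{D/2}$. The third estimate follows.

{\it Step 3: proof of \eqref{weyl}.} Fix $s$ small, and then $t_0$ small, so that $S$ has a right inverse $S^\dagger=S_0^*(SS_0^*)^{-1}$ of norm at most $2$, and so that $M_t=\Delta_tS^\dagger$ obeys $\|M_t\|_\wedge\le2^{-1-D/4}$ for $t\le t_0$. Multiplying \eqref{double} by $S^\dagger$ gives
\[
Y_{2t}=Y'_t+Y_tM_t,\qquad\|Y'_t\|_+\le ct^{-D/4}.
\]
Since $\|Y_t\|\le1$, iteration yields the norm convergent series
\[
Y_{2t}=Y'_t+Y'_{t/2}M_t+Y'_{t/4}M_{t/2}M_t+\cdots .
\]
By \eqref{ideal}, the term with $j$ factors $M$ has $+$ norm at most $c2^{-j}t^{-D/4}$. This proves the first bound for small $t$. It extends to $t\le1$ because $\|Y_t\|_+$ is non-increasing, again by \eqref{ideal}.

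Now apply this bound with $\tilde H_-=\mathbb C$, $Z^-=y$ and $C^-=0$. In that case $\|Y_{s/2}\|_+^2=\Tr e^{-s(X-y)^2}$, and the constant does not depend on $y$. This is the second bound.

{\it Step 4: proof of \eqref{step}.} Let $t\le s\le1$ be arbitrary again. From \eqref{double} at time $t/4$, together with \eqref{ideal}, \eqref{weyl} and \eqref{three}, we get
\[
\|Y_{t/2}S-pSQ_{t/2}\|_+\le c\eta\,t^{-D/4}.
\]
Let $h$ act on $L^2(dy;\tilde H)$ by multiplication. The definition of $\Phi$ gives
\[
\Phi_{Y_{t/2}S}(h)=\tilde\Phi_t(ShS^*),\qquad\Phi_{pSQ_{t/2}}(h)=\int h(y)\nu_s(y)\gamma_t(y-Z^-)dy .
\]
By \eqref{phi} these differ by at most $c\eta t^{-D/2}\|h\|_\infty$. Finally $S_0hS_0^*=(s/\pi)^{D/2}(\gamma_s*h)(Z)$, whence
\[
\|ShS^*-h(Z)\|\le cs^{1/4}\|h\|_\infty+cs^{-1/2}\Lip h .
\]
As $\|\tilde\Phi_t\|\le ct^{-D/2}$, this proves \eqref{step}. \qed

\subsection{The constant field and its bounded perturbations}\label{const}

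\begin{proposition}\label{pert}
Let $A^\pm=\pm\Omega\tilde x+\delta A^\pm$, where $0\le\Omega<1$ and the $\delta A^\pm_\mu$ are bounded and self-adjoint. Let $\lambda_\pm$ be given by \eqref{osc}. Then the background is tame and of finite density, and $\nu_s^\pm\to(\pi\lambda_\pm)^{-D/2}$ uniformly as $s\to0$. If the legs are reflections and $\tau\le1$, then
\begin{equation}\label{pertb}
\|\Gamma_G(t)\|\le(1+K^L\tau^{1/4})\,\mathcal B_G(t),
\end{equation}
where $K$ depends only on the background. If $\delta A^\pm=0$, both $\|\Gamma_G(t)\|$ and the modulus of the symbol of $\Gamma_G(t)$ are at most $\mathcal B_G(t)$, for all $t$.
\end{proposition}

\prf The tuples $X_0^\pm=(1\pm\Omega)\tilde x$ satisfy \eqref{plaq}, so $X^\pm$ are tame. For $0<\delta<1$ we have the form inequalities
\[
(1-\delta)(X_0-y)^2-c/\delta\le(X-y)^2\le(1+\delta)(X_0-y)^2+c/\delta .
\]
The statements on the density follow from the min-max principle and \eqref{osc}, with $\delta=\sqrt s$ for small $s$.

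Suppose first that $\delta A^\pm=0$, and put $w(k)=e^{ik\tilde x}$. Mehler's formula reads
\[
P_t=(\cosh\beta t)^{-D/2}\int\hat\gamma_{t'}(k)\;w((1+\Omega)k)\otimes w(-(1-\Omega)k)\,dk .
\]
Up to phases, a reflection conjugates $w(k)$ into $w(-k)$, and a product of two reflections is some $w(q)$. As each face has an even number of legs, $W_f$ is a phase times $w((Mk)_f+q_f)$. Here $q_f$ depends only on the external points, and $M_{f\ell}$ receives from each side of $\ell$ bordering $f$ the term $1+\Omega$ or $1-\Omega$, according to that side and up to a sign. We keep the rows $f\ne f_0$ of $M$. Its minor on a dual spanning tree is triangular, with diagonal entries $\pm(1+\e(\ell)\Omega)$.

We now use $\Tr w(k)=(2\pi\theta)^{D/2}\delta(k)$. This is legitimate: when the faces are closed along a tree as in Proposition \ref{forest}, each step is the Fourier-Weyl inversion formula for a trace class operator $J_{\psi'}^*P_tJ_\psi$, and solves one constraint. We find $\Gamma_G=\int w(q)\,dm(q)$, where $m$ has total variation at most
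\[
\prod_\ell(\cosh\beta t_\ell)^{-D/2}\int\prod_\ell\hat\gamma_{t'_\ell}(k_\ell)dk_\ell\prod_{f\ne f_0}(2\pi\theta)^{D/2}\delta\big((Mk)_f+q_f\big).
\]
A centred Gaussian density is largest at the origin. So the integral is at most $\det(\frac2\theta M\operatorname{diag}(t')M^{T})^{-D/2}$. By the Cauchy-Binet formula this determinant is a sum of non-negative terms, and the terms of the spanning trees add up to $\cU_0(t')$. Both the norm and the symbol of $\Gamma_G$ are therefore bounded by $\mathcal B_G$.

For general $\delta A^\pm$, let $P'_t$ be the propagator of the constant field. The two backgrounds have the same $Z^\pm$, so Lemma \ref{groth} gives $\|P_t-P'_t\|_\wedge\le ct^{1/4}$. From
\[
P_{2t}-P'_{2t}=P_t(P_t-P'_t)+(P_t-P'_t)P'_t
\]
and \eqref{ideal}, \eqref{phi}, \eqref{weyl}, we get $\|\Phi^\pm_t-\Phi'^{\pm}_t\|\le ct^{1/4-D/2}$. Apply the replacement rule to each line in turn, using the tree which gives the largest term of $\cU_0(t)$. There are at most $2^L$ trees, so the total error is at most $K^L\tau^{1/4}\cU_0(t)^{-D/2}$. Since $t'_\ell\le t_\ell\le1$, this gives \eqref{pertb} with a larger $K$. \qed

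In the constant field and at zero external arguments, the phases discarded above tend to $1$ when all the $t_\ell$ are scaled to $0$. The determinant is thus proportional to the part of lowest degree of $HU_{G,\bar V}$. Both \eqref{RT0} and \eqref{RT} keep its tree monomials with their exact coefficients. So the last assertion of Proposition \ref{pert} contains the theorem of \cite{RT}.

We can now state our main result.

\begin{theorem}\label{main}
Let $X^\pm$ be tame, for instance of bounded field strength.
\begin{enumerate}
\item[(i)] If the density is finite, then $\rho_\pm<\infty$. There is a constant $K$, unchanged when constant vectors are added to $A^\pm$, such that for every rooted graph, all bounded $\phi_i$ and all $t_\ell>0$,
\begin{equation}\label{mainb}
\|\Gamma_G(t)\|\le K^L\Big(\sum_{\cT}\prod_{\ell\in\cT}\lambda_{\e(\ell)}\hat t_\ell\Big)^{-D/2}\prod_i\|\phi_i\| ,
\end{equation}
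where $\cT$ runs over the spanning trees of the dual graph.
\item[(ii)] Conversely, if \eqref{mainb} holds for the two tadpoles, with some $\lambda_\pm>0$ and uniformly in those constant vectors, then the density is finite.
\item[(iii)] For bounded perturbations of the potential of \cite{RT}, and legs at fixed positions, the bound \eqref{RT} holds in operator norm with the factor $1+K^L\tau^{1/4}$ when $\tau\le1$. Without perturbation it holds with the factor $1$ for all $t$.
\end{enumerate}
\end{theorem}

\prf (i) By \eqref{weyl} and monotonicity in $t$, we have $\rho_\pm<\infty$ and $\kappa_\pm(t)\le c\,\hat t^{-D/2}$. A constant shift changes neither $C^\pm$ nor $\bar\nu^\pm_s$, hence not $c$. Apply Proposition \ref{forest} to the tree giving the largest term of the sum. There are at most $2^L$ terms, and $F-1\le L$.

(ii) Fix a unit vector $\psi$ in the common domain of $X^-$. Let $(\xi_j)$ be a finite orthonormal family in the common domain of $X^+$. For the background $(X^+-y,X^-)$, Jensen's inequality gives
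\[
\kappa_+(t)\ge\sum_j\langle J_\psi\xi_j,P_tJ_\psi\xi_j\rangle\ge e^{-2t\|X^-\psi\|^2}\sum_je^{-2t\|(X^+-y)\xi_j\|^2}.
\]
Taking the supremum over the families, we obtain
\begin{equation}\label{lower}
\Tr e^{-2t(X^+-y)^2}\le e^{2t\|X^-\psi\|^2}\kappa_+(t).
\end{equation}
By hypothesis the right hand side is bounded in $y$. The other sign is symmetric.

(iii) is Proposition \ref{pert}. \qed

Finite density is what becomes of the condition $\Omega\ne\pm1$, and the two densities $\rho_\pm$ take over the role of the factors $(1\pm\Omega)^2$. Indeed \eqref{step} with $h=1$ and $s=t^{2/3}$ gives $\kappa_\pm(t)\le(1+o(1))(\lambda_\pm t)^{-D/2}$ as $t\to0$. Hence, as $\tau\to0$, \eqref{mainb} holds with $1+o(1)$ in place of $K^L$ if the sum is replaced by any one of its terms.

\section{Broken Faces and the Optimal Constant}

We now take the external fields square integrable. The constant $1+o(1)$ is then obtained for the whole sum, and the broken faces improve the bound.

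For a line $\ell$, let $\ell^+$ and $\ell^-$ be the faces on its two sides. Attach a point $y_f\in\RR^D$ to each unbroken face, and put $y_f=0$ on the broken faces. With $s=\tau^{2/3}$, define
\begin{equation}
I_G(t)=\int\prod_{f\ \rm unbroken}\nu_s^{\e(f)}(y_f)\,dy_f\ \prod_\ell e^{-t_\ell(y_{\ell^+}-y_{\ell^-})^2}.
\end{equation}
For a broken face $f$, let $\phi_f$ be the product of its external fields in their cyclic order.

\begin{theorem}\label{sharp}
Let the background be tame and of finite density, and let the $\phi_i$ be Hilbert-Schmidt. For every graph and all $t$,
\begin{equation}\label{brb}
|\cA_G(t)|\le K^L\,\cU_{\rm br}(\hat t)^{-D/2}\prod_i\|\phi_i\|_2 .
\end{equation}
For fixed $G$ and $\phi_i$, as $\tau\to0$ and uniformly in the ratios of the $t_\ell$,
\begin{equation}\label{asym}
\cA_G(t)=I_G(t)\prod_{f\ \rm broken}\Tr\phi_f+o\big(\cU_{\rm br}(t)^{-D/2}\big).
\end{equation}
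Consequently
\begin{equation}\label{one}
|\cA_G(t)|\le(1+o(1))\,\cU_{\rm br}(t)^{-D/2}\prod_i\|\phi_i\|_2 .
\end{equation}
The constant $1$ is attained for every graph in every background of Proposition \ref{pert}.
\end{theorem}

\prf The bound \eqref{brb} follows from Proposition \ref{forest} just as \eqref{mainb} did. In the rest of the proof $\tau\le1$, and constants may depend on $G$ and the $\phi_i$. Let $\cT$ be the forest giving the largest term of $\cU_{\rm br}(t)$, and put
\[
\Lambda=\prod_{\ell\in\cT}t_\ell^{-D/2}\le c\,\cU_{\rm br}(t)^{-D/2}.
\]

We first pass to the spaces $\tilde H_\pm$. Extend the $\phi_i$ by zero and put $\tilde P_{t_\ell}$ on every line. On each line $\ell_f\in\cT$ insert also the projection onto $H$ on the side of $f$. The amplitude is unchanged. Indeed, in a basis adapted to $H\oplus H^\perp$, an index stays in the same summand along each side of a line, and every face has a projection or legs which force it into $H$. The forest lines now act through the maps $\tilde\Phi^\pm$.

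Next replace $\tilde P$ by $P^0$ on the lines outside $\cT$. By Lemma \ref{groth} and the replacement rule the error is at most $c\tau^{1/4}\Lambda$. Freeze the momenta $k_\ell$ of these lines, which then carry $e^{ik_\ell Z^+}$ and $e^{-ik_\ell Z^-}$. Put $|k|=\sum_\ell|k_\ell|$; its mean is at most $c\sqrt\tau$.

Factor out $\Lambda$, and close the unbroken faces starting from the leaves. We claim that when a face $f$ is reached, the product of its factors other than that of $\ell_f$ is a function $h(Z^{\e(f)})$ with
\begin{equation}\label{hb}
\|h\|_\infty\le c,\qquad\Lip h\le c(\sqrt\tau+|k|).
\end{equation}
This is clear at a leaf. If it holds at $f$, put $t=t_{\ell_f}$ and use \eqref{step} to replace $t^{D/2}\tilde\Phi_t^{\e(f)}(h(Z^{\e(f)}))$ by the function $t^{D/2}\gamma_t*(h\nu_s^{\e(f)})$ of $Z^{-\e(f)}$. By \eqref{weyl} this function is bounded by $c$ and has Lipschitz constant at most $c\sqrt t$. So \eqref{hb} propagates. Since $s=\tau^{2/3}$ and the remaining operations are bounded, each replacement changes the amplitude by at most $c(\tau^{1/6}+\tau^{-1/3}|k|)\Lambda$. The mean of this error is at most $c\tau^{1/6}\Lambda$.

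Each broken face now carries a trace $\Tr\big(h_1(Z^\pm)\phi_{i_1}h_2(Z^\mp)\phi_{i_2}\cdots\big)$, where the $h_j$ satisfy \eqref{hb}. We have
\[
\|(h_j(Z)-h_j(0))\phi_i\|_2\le c\,\big\|\min\big(1,(\sqrt\tau+|k|)\,|Z|\big)\,\phi_i\big\|_2 .
\]
The right hand side is bounded, and tends to $0$ with $\sqrt\tau+|k|$. So its mean tends to $0$ with $\tau$, and each $h_j(Z)$ can be replaced by the number $h_j(0)$ at a cost $o(\Lambda)$. The integral over each $k_\ell$ then produces $\gamma_{t_\ell}(y_{\ell^+}-y_{\ell^-})$, and \eqref{asym} follows.

By the matrix-tree theorem,
\[
\int\prod_{f\ \rm unbroken}(\pi\lambda_{\e(f)})^{-D/2}dy_f\prod_\ell e^{-t_\ell(y_{\ell^+}-y_{\ell^-})^2}=\cU_{\rm br}(t)^{-D/2}.
\]
Together with \eqref{lambda} and $\prod_f|\Tr\phi_f|\le\prod_i\|\phi_i\|_2$, this gives \eqref{one}. In the backgrounds of Proposition \ref{pert} the densities converge uniformly, so $I_G\sim\cU_{\rm br}^{-D/2}$. Taking all the $\phi_i$ equal to one projection of rank one gives asymptotic equality. \qed

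If the root face is broken, then $\cU_0=\cU_{\rm br}$ for $B=1$, and in general $\cU_0\le c\tau^{B-1}\cU_{\rm br}$. To see this, delete from a spanning tree the lines $\ell_f$ of the other broken faces. Thus \eqref{one} implies the tree bound with constant $1+o(1)$. For the quartic model in $D=4$, Euler's relation gives the superficial degree of convergence
\[
L-2(F-B)=\frac{N-4}2+4g+2(B-1),
\]
as in the constant field. For $B=1$, \eqref{asym} shows that the leading term is a multiple of a Moyal vertex, whatever the background.

Two questions are not settled here. We do not know whether, in a general background, the constant $1+o(1)$ holds in \eqref{mainb} with the full sum and uniformly over bounded external fields. We also do not subtract divergent subgraphs, so renormalizability is not claimed.

\section{Examples}

\subsection{Two graphs}

The broken bubble has two lines and two broken faces, and $\cU_0=\lambda_+t_1+\lambda_-t_2$. For the planar sunshine graph, put the root in the unbroken face of sign $-$, and let line $1$ separate that face from the broken one. Then
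\[
\cU_0=\lambda_+\big(\lambda_-t_2t_3+\lambda_+t_1(t_2+t_3)\big),\qquad
\cU_{\rm br}=\lambda_+\lambda_-(t_1t_2+t_1t_3+t_2t_3).
\]
With the values \eqref{osc}, the two polynomials $\cU_0$ agree, up to normalization, with the terms of lowest degree listed in \cite[Section 5]{RT}.

\subsection{Lipschitz potentials}

Let $A:\RR^D\to\RR^D$ be Lipschitz, and put $u(x)=\Theta^{-1}x+A(x)$. Let $\xi_x$ be the normalized coherent states. The map $V\xi(x)=\langle\xi_x,\xi\rangle$ is an isometry into $L^2(d\mu)$, where $d\mu=(2\pi\theta)^{-D/2}dx$. The anti-Wick quantization of $u$ is $X=V^*ZV$, where $Z$ is multiplication by $u$.

The kernel of $p=VV^*$ has Gaussian decay, so $[Z_\mu,p]$ is bounded by Schur's test. Thus $pZp+(1-p)Z(1-p)$ is a bounded perturbation of $Z$, and $X$ is tame. It also follows that, for $0<\delta<1$,
\[
(X-y)^2\ge(1-\delta)V^*|u-y|^2V-c/\delta .
\]
Apply Jensen's inequality to each vector of an orthonormal family, and use $\sum_j|V\xi_j|^2\le1$. This is the Berezin-Lieb argument, and it gives
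\[
\Tr e^{-s(X-y)^2}\le e^{cs/\delta}\int e^{-s(1-\delta)|u(x)-y|^2}d\mu(x).
\]
Suppose that $\Lip A\le\Omega_0/\theta$ with $\Omega_0<1$. Then $u$ is a bijection, and $|u(x)-u(x')|\ge(1-\Omega_0)|x-x'|/\theta$. The integral is bounded by a Gaussian one, and we may take $\delta=\sqrt s$ for small $s$.

Hence \emph{for any two potentials $A^\pm$ with Lipschitz constant at most $\Omega_0/\theta<1/\theta$, Theorems \ref{main}(i) and \ref{sharp} hold with $\lambda_\pm=2(1-\Omega_0)^2/\theta$.} Bounded self-adjoint operators may be added to $A^\pm$ without changing the argument. The threshold is optimal, since $A^-=-\tilde x$ gives $X^-=0$, whose density is infinite.

\subsection{The constant cannot be $1$ at fixed times}

Take $X^-=\tilde x$, and let $X^+$ be the anti-Wick quantization of
\[
u_r(x)=\max(0,1-r/|x|)\,\Theta^{-1}x .
\]
This is a bounded perturbation of $\tilde x$, so $\rho_\pm$ do not depend on $r$. The Lipschitz constant of $u_r$ does not depend on $r$ either, so $\|X^+\xi_x\|\le c$ for $|x|\le r$. By Jensen's inequality,
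\[
\Tr e^{-2t(X^+)^2}\ge e^{-2tc^2}\mu\{|x|\le r\}.
\]
By \eqref{lower}, $\kappa_+(t)\to\infty$ as $r\to\infty$ at fixed $t$. Thus $K$ in \eqref{mainb} cannot be a function of $\rho_\pm$ alone.

\subsection{An unbounded field strength}

Identify $H$ with $\bigoplus_{n\ge1}\mathbb C^2\otimes\mathbb C^n$. Let $X^\pm_j=\bigoplus_nn\sigma_j\otimes1$ for $j=1,2$, where the $\sigma_j$ are Pauli matrices, and let the other components vanish. On the $n$-th block $(X^\pm-y)^2\ge n^2$. Hence the density is finite, and so are $\rho_\pm$.

However, $T$ annihilates the $n^2$-dimensional space of operators on the $n$-th block which act only on $\mathbb C^n$. If $\psi$ is a unit product vector in that block, these zero modes contribute $n/2$ to $\|P_{t/2}J_\psi\|_2^2$. So $\kappa_+(t)=\infty$ for all $t$, and tameness cannot be dropped from Theorem \ref{main}.

\appendix

\section{Proof of Lemma \ref{tame}}\label{appA}

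Let $\chi$ be a Gaussian of norm one in $L^2(\RR^D)$, and let $u(k)=e^{ik_1X_1}\cdots e^{ik_DX_D}$. The formula $V\xi(k)=\chi(k)u(k)\xi$ defines an isometry of $H$ into $\tilde H=L^2(\RR^D;H)$. Put $Z_\mu=-i\partial/\partial k_\mu$. By \eqref{plaq},
\[
\|u(k+re_\mu)-u(k)e^{irX_\mu}\|\le c|r|\sum_\nu|k_\nu| ,
\]
and therefore $\|e^{irZ_\mu}V-Ve^{irX_\mu}\|\le c'|r|$.

It follows that $V$ maps the domain of $X_\mu$ into that of $Z_\mu$, and that $R_\mu=Z_\mu V-VX_\mu$ is bounded. The operator $V^*R_\mu=V^*Z_\mu V-X_\mu$ is symmetric. Hence
\[
C_\mu=VV^*R_\mu V^*-R_\mu V^*-VR_\mu^*
\]
is bounded and self-adjoint, and $C_\mu V=-R_\mu$. Thus $(Z_\mu+C_\mu)V=VX_\mu$ on the domain of $X_\mu$. So $V$ intertwines the resolvents, and its range, which we identify with $H$, reduces $Z_\mu+C_\mu$. \qed

\section{Proof of Lemma \ref{heat}}\label{appB}

The conditional expectations $u_n(k)=\mathbb E[U_n(\tilde X)\xi\,|\,k]$ have norm at most one. By the product formula,
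\[
\int e^{-iky}u_n(k)\hat\gamma_t(k)\,dk\longrightarrow e^{-t(\tilde X-y)^2}\xi\qquad\text{for every }y .
\]
The exponentials are total in $L^2(\hat\gamma_tdk)$. So $u_n$ converges weakly in $L^2(\hat\gamma_tdk;\tilde H)$ to a function $u$ with $\|u(k)\|\le1$. Put $v_t(k)=\hat\gamma_t(k)e^{-ikZ}u(k)$. Then
\begin{equation}\label{vt}
e^{-t(\tilde X-y)^2}\xi=\int e^{ik(Z-y)}v_t(k)\,dk,\qquad\|v_t(k)\|\le\hat\gamma_t(k).
\end{equation}
With $m(t)=\int\langle\xi,v_t(k)\rangle dk$, expansion of the squares gives
\begin{equation}\label{mt}
\int\frac{\|v_t-\hat\gamma_t\xi\|^2}{\hat\gamma_t}\,dk\le2-2\operatorname{Re}m(t)=\lim_n\mathbb E\|(U_n(\tilde X)-e^{ikZ})\xi\|^2 .
\end{equation}
We shall show that $|1-m(t)|\le c\sqrt t$.

The integral transform in \eqref{vt} is a multiple of a unitary from $L^2(dk;\tilde H)$ to $L^2(dy;\tilde H)$. Under it, $\tilde X_\mu-y_\mu$ corresponds to
\[
\nabla_\mu=i\,\partial/\partial k_\mu+e^{-ikZ}C_\mu e^{ikZ}.
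\]
Let $\cL=\sum_\mu\nabla_\mu^2$, with form domain $H^1(\RR^D;\tilde H)$. Then $v_{t+r}=e^{-r\cL}v_t$. Since $\|v_{t/2}\|_{L^2}\le ct^{-D/4}$, the spectral theorem gives
\[
\|\nabla v_t\|_{L^2}\le ct^{-1/2-D/4},\qquad\|\cL v_t\|_{L^2}\le ct^{-1-D/4}.
\]
Let $w(k)=(1+k^2/t)^D$. Pair $\cL v_t$ with $\min(w,j)v_t$, and let $j\to\infty$. Using the pointwise bound in \eqref{vt}, we obtain
\[
\int w\|\nabla v_t\|^2dk\le\|w\hat\gamma_t\|_{L^2}\|\cL v_t\|_{L^2}+\|\hat\gamma_t\,\partial w\|_{L^2}\|\nabla v_t\|_{L^2}\le ct^{-1-D/2}.
\]
As $\int w^{-1}dk=ct^{D/2}$, it follows that $\|\nabla v_t\|_{L^1}\le ct^{-1/2}$.

Let $\chi_j(k)=\chi(k/j)$, where $\chi$ is smooth, compactly supported and equal to $1$ near the origin. The function $\nabla(\chi_j\xi)$ is bounded by $c$, uniformly in $j\ge1$. Hence
\[
\Big|\frac d{dt}\langle\chi_j\xi,v_t\rangle\Big|=|\langle\nabla(\chi_j\xi),\nabla v_t\rangle|\le ct^{-1/2}.
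\]
Integrating and letting $j\to\infty$ gives $|m(t)-m(r)|\le c\sqrt t$ for $0<r<t$. By \eqref{vt} at $y=0$,
\[
|m(r)-\langle\xi,e^{-r\tilde X^2}\xi\rangle|\le\int\hat\gamma_r(k)\|\xi-e^{-ikZ}\xi\|\,dk\longrightarrow0\qquad(r\to0).
\]
So $m(r)\to1$, and $|1-m(t)|\le c\sqrt t$.

Now \eqref{mt} proves \eqref{wilson}. The adjoint $U_n^*$ is a product of the same kind, with opposite increments and with the indices $\mu$ in reverse order, so the same proof applies to it. Finally, \eqref{mt} gives
\[
\|v_t-\hat\gamma_t\xi\|_{L^1}\le ct^{1/4},\qquad\|v_t-\hat\gamma_t\xi\|_{L^2}^2\le c\sqrt t\,\hat\gamma_t(0).
\]
The transform in \eqref{vt} maps $v_t-\hat\gamma_t\xi$ to $E(y)\xi$. The two bounds in \eqref{Ey} follow, the second by Plancherel's theorem. \qed

\end{document}
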